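# Second-Order Coding Rates of Multiple-Access Channels with Feedback in the Willems Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-user discrete memoryless multiple-access channels with output feedback on which one input can be recovered from the other input and the output. Willems found the capacity region of this class in 1982. We give nonasymptotic converse and achievability bounds and prove an exponential strong converse for the whole class. For fixed-length codes, we determine the second-order rate region at every positive-rate boundary point that satisfies two nondegeneracy conditions. For the binary adder channel these conditions always hold, and the region is explicit. For variable-length codes, the dispersion is zero wherever the Lagrange weights of the three rate constraints are unique.

**Index Terms.** Multiple-access channel, feedback, Cover–Leung region, strong converse, channel dispersion, variable-length coding.

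## I. Introduction

Consider a two-user discrete memoryless multiple-access channel (MAC) $W(y|x_1,x_2)$ whose output is fed back to both encoders. Gaarder and Wolf [1] used the binary adder channel $Y=X_1+X_2$ to show that feedback can enlarge the capacity region. Willems [2] proved that the Cover–Leung inner bound [3] is tight if there is a function $\varphi$ such that
$$x_1=\varphi(x_2,y)\quad\text{whenever }W(y|x_1,x_2)>0.\tag{1}$$
The capacity region $\mathcal C$ then consists of the nonnegative pairs satisfying
$$R_1\le H(X_1|U),\quad R_2\le I(X_2;Y|X_1,U),\quad R_1+R_2\le I(X_1,X_2;Y)\tag{2}$$
for some Markov chain $X_1-U-X_2$. This paper determines how quickly the boundary of $\mathcal C$ can be approached at a fixed error probability.

Without feedback, the strong converse is due to Dueck [4] and Ahlswede [5], and Kosut [6] showed that the second-order term is $O(\sqrt n)$. Exact second-order regions are known for degraded message sets [7] and, more recently, for the Gaussian MAC [8], [9]. Weighted sum rates of discrete MACs are studied in [10]. None of these results concerns feedback.

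With feedback, Fong and Tan [11] proved the strong converse for every network whose cut-set bound is tight. This does not cover (2). For the adder channel, the cut-set bound on the symmetric rate is $0.7925$ bit, whereas the true value is $0.7911$ bit [12]. For the Gaussian MAC under expected power constraints, [13] gives the $\epsilon$-capacity region and bounds on the second-order term. To our knowledge, neither a strong converse nor a second-order region has been established for the class (1).

Variable-length codes have zero dispersion on point-to-point channels [14]. Achievability bounds for discrete MACs were given in [15], and the Gaussian MAC was treated in [16].

Our starting point is the work of Trillingsgaard, Yang, Durisi, and Popovski [17] on broadcasting a common message. Their encoder tracks two information densities through the feedback link and balances them by slightly perturbing the input distribution. As a result, only one weighted average of the densities affects the second-order term. We carry this idea over to (2).

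*Contributions.*

- For every channel satisfying (1), the probability of correct decoding decays exponentially at all rates outside $\mathcal C$ (Theorem 4).
- For fixed-length codes, we find the second-order region under conditions (A) and (B) of Section II (Theorem 5). When the weights are unique, it is a half-plane, and the dispersion is the variance of a weighted sum of three information densities.
- For the binary adder channel, we evaluate this region at every boundary point with positive rates (Corollary 6).
- For variable-length codes, the dispersion vanishes whenever the weights are unique (Theorem 8).

*Intuition.* Each constraint in (2) corresponds to a random walk that must end above a threshold. By (1), encoder 2 can compute all three walks. As in [17], a small change of the input law converts a surplus in one walk into a gain in another, at no first-order cost in their weighted sum.

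Two obstacles have no counterpart in [17]. First, cooperation is normally arranged by block-Markov coding. With $b$ blocks, the usual analysis loses order $n/b+\sqrt{nb}$ nats, which is at least of order $n^{2/3}$. We instead make each cooperation symbol a random function of the past inputs of encoder 1. This is a symbol-by-symbol form of the cooperative binning of Kolte, Özgür, and Permuter [18]. It requires that the sum of the first two walks never fall far behind the third. We ensure this by perturbing the input law at the start of the block and undoing the perturbation at the end.

Second, the converse must handle the auxiliary variable. We identify it with the posterior law of the next input of encoder 1. We then construct reference output laws under which the centered weighted walk is a supermartingale for every code.

*Organization.* Section II describes the model. Sections III and IV treat fixed-length and variable-length codes, and Section V concludes. Longer proofs are in the appendices.

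*Notation.* Logarithms are natural, $h$ is the binary entropy function, and $\Phi$ is the standard normal distribution function. Vector inequalities are componentwise, $\|\cdot\|$ is the maximum norm, and $\mathbf 1=(1,1,1)$. We put $R_3=R_1+R_2$, $L_3=L_1+L_2$, and $M_3=M_1M_2$, and write $\mathbf R=(R_1,R_2,R_3)$ and $\mathbf L=(L_1,L_2,L_3)$. The letter $c$ denotes positive constants that may depend on $W$, $\mathbf R$, and $\mathbf L$.

## II. System Model

All alphabets are finite, every output is reachable, and (1) holds. Let $w$ be the smallest positive entry of $W$.

In (2) we may replace $U$ by the conditional law of $X_1$ given $U$. This preserves the Markov chain and decreases none of the three bounds. Accordingly, let $\mathcal U$ be the simplex of distributions on $\mathcal X_1$. Let $\mathcal N$ be the set of probability measures on $\mathcal U\times\mathcal X_2$, which is compact in the weak topology. Under $\nu\in\mathcal N$ we draw $(U,X_2)\sim\nu$, then $X_1\sim U$, and then $Y$ from the channel.

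Let $q^\nu_u(y|x_1)$ be the resulting law of $Y$ given $(U,X_1)$, and let $Q^\nu$ be the law of $Y$. The information density vector $\boldsymbol\imath^\nu$ has entries
$$\imath_1=\log\frac1{U(X_1)},\quad \imath^\nu_2=\log\frac{W(Y|X_1,X_2)}{q^\nu_U(Y|X_1)},\quad \imath^\nu_3=\log\frac{W(Y|X_1,X_2)}{Q^\nu(Y)}.\tag{3}$$
Its mean $\mathbf I(\nu)$ lists the three bounds in (2), and its covariance matrix is $\Sigma(\nu)$. Any distribution $p$ on $d$ points satisfies $\sum\sqrt p\le\sqrt d$. Hence
$$\sup_\nu\mathbb E\big[e^{|\imath_k^\nu|/2}\big]<\infty,\qquad k=1,2,3.\tag{4}$$

A *reference* $\rho=(q,Q)$ consists of a positive distribution $Q$ on $\mathcal Y$ and a kernel $q_u(y|x_1)$ that is continuous in $u$. We require $q_u(y|x_1)>0$ whenever $W(y|x_1,x_2)>0$ for some $x_2$. Define $\boldsymbol\imath^\rho$ by putting $(q,Q)$ in place of $(q^\nu,Q^\nu)$ in (3). Its last two entries are bounded, and
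$$\mathbf d^\rho(u,x_2)=\mathbb E[\boldsymbol\imath^\rho\mid U=u,X_2=x_2]$$
is continuous. Moreover,
$$\int\mathbf d^\rho\,d\nu=\mathbf I(\nu)+\Big(0,\ \mathbb E\,D\big(q_U^\nu(\cdot|X_1)\,\|\,q_U(\cdot|X_1)\big),\ D(Q^\nu\|Q)\Big).\tag{5}$$

By Lusin's theorem, $q^\nu$ is a $\nu$-almost-everywhere limit of continuous kernels. Mix these kernels and $Q^\nu$ with the uniform distribution, using weight $s$. The divergences in (5) are then at most $-\log(1-s)$ in the limit. Therefore
$$I_k(\nu)=\inf_\rho\int d_k^\rho\,d\nu.\tag{6}$$
In particular, each $I_k$ is concave and upper semicontinuous, and
$$\mathcal K=\{\mathbf r\in\mathbb R^3:\mathbf r\le\mathbf I(\nu)\text{ for some }\nu\}$$
is closed and convex. By the support lemma, a nonnegative pair lies in $\mathcal C$ exactly when $\mathbf R\in\mathcal K$.

Fix a boundary point of $\mathcal C$ with $R_1,R_2>0$. Its optimal laws and its weights are
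$$\mathcal N^*=\{\nu:\mathbf I(\nu)\ge\mathbf R\},$$
$$\Lambda=\{\boldsymbol\eta\ge\mathbf 0:\langle\boldsymbol\eta,\mathbf 1\rangle=1,\ \langle\boldsymbol\eta,\mathbf I(\nu)\rangle\le\langle\boldsymbol\eta,\mathbf R\rangle\text{ for all }\nu\}.$$
Both sets are nonempty, the second by the supporting hyperplane theorem. The following lemma turns the inequality defining $\Lambda$ into a pointwise one.

**Lemma 1.** For each $\boldsymbol\eta\in\Lambda$ there is a reference $\rho$ such that
$$\langle\boldsymbol\eta,\mathbf d^\rho(u,x_2)\rangle\le\langle\boldsymbol\eta,\mathbf R\rangle\quad\text{for all }(u,x_2).\tag{7}$$
Under every $\nu\in\mathcal N^*$, almost surely, (7) is an equality and $\langle\boldsymbol\eta,\boldsymbol\imath^\rho\rangle=\langle\boldsymbol\eta,\boldsymbol\imath^\nu\rangle$.

*Proof:* See Appendix A. ∎

The fixed-length expansion uses two conditions.

- **(A)** For $\boldsymbol\eta,\boldsymbol\eta'\in\Lambda$, the number $\langle\boldsymbol\eta,\Sigma(\nu)\boldsymbol\eta'\rangle$ is the same for all $\nu\in\mathcal N^*$.
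- **(B)** The vector $(1,1,-1)$ is not in the linear span of $\Lambda$.

Condition (A) holds if the optimal law is unique, and (B) holds if the weight vector is unique. By Lemma 1, (B) can fail only if $\mathbb E[\imath_1+\imath_2^\nu-\imath_3^\nu\mid U,X_2]=0$ almost surely under every optimal law. Under (B), $\Lambda$ is a point or a segment.

**Definition 1.** An $(n,M_1,M_2,\epsilon)$ fixed-length feedback (FLF) code has independent uniform messages $J_k\in\{1,\dots,M_k\}$ and encoders $X_{k,t}=f_{k,t}(J_k,Y^{t-1})$, $k=1,2$. Its decoder recovers $(J_1,J_2)$ from $Y^n$ with probability at least $1-\epsilon$.

The region $\mathcal L_{\rm f}(\epsilon)$ is the closure of the set of pairs $(L_1,L_2)$ for which there are $(n,M_1,M_2,\epsilon+o(1))$-FLF codes with
$$\log M_k\ge nR_k+\sqrt n\,L_k-o(\sqrt n),\qquad k=1,2.$$

**Definition 2.** In an $(\ell,M_1,M_2,\epsilon)$ variable-length feedback (VLF) code, all terminals also know a random variable $\Upsilon$ that is independent of the messages. The decoder decides at a stopping time $\tau$ of the filtration $\sigma(\Upsilon,Y^t)$, where $\mathbb E\tau\le\ell$. It errs with probability at most $\epsilon$.

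The region $\mathcal L_{\rm vf}(\epsilon)$ is the closure of the set of pairs for which there are $(\ell,M_1,M_2,\epsilon)$-VLF codes with
$$\log M_k\ge\frac{\ell R_k}{1-\epsilon}+\sqrt\ell\,L_k-o(\sqrt\ell),\qquad k=1,2.$$

## III. Fixed-Length Feedback Codes

### A. Nonasymptotic bounds

We state both bounds in a form that also covers VLF codes. For an FLF code, $\tau=n$ and $\Upsilon$ is constant.

Given a code, let $\mathcal D$ be the event of correct decoding, and let $\mathcal F_t=\sigma(\Upsilon,J_2,X_1^t,Y^t)$. Let $\mathcal J_t$ be the set of messages of user 1 that would have produced $X_1^t$ under the observed feedback. The probability of the observations depends on $J_1$ only through $X_1^t$. Hence $J_1$ is uniform on $\mathcal J_t$ given $\mathcal F_t$.

Let $U_t(x)$ be the fraction of messages in $\mathcal J_{t-1}$ whose next input is $x$. This is a function of $(\Upsilon,X_1^{t-1},Y^{t-1})$. Given $\mathcal F_{t-1}$, the pair $(U_t,X_{2,t})$ is fixed and $X_{1,t}\sim U_t$. Put
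$$\mathbf A^\rho(t)=\sum_{i\le t}\boldsymbol\imath^\rho(U_i,X_{1,i},X_{2,i},Y_i).$$
The $t$th increment of this process has conditional mean $\mathbf d^\rho(U_t,X_{2,t})$. Our converse is of the meta-converse type [19].

**Theorem 2.** For every code, every reference $\rho$, and $k=1,2,3$,
$$\mathbb E\big[e^{-A_k^\rho(\tau)}\big]\le1,\qquad\mathbb E\big[1_{\mathcal D}\,e^{-A_k^\rho(\tau)}\big]\le\frac1{M_k}.\tag{8}$$
Consequently, for every $\gamma>0$,
$$\mathbb P\big[\mathcal D,\ A_k^\rho(\tau)\le\log M_k-\gamma\big]\le e^{-\gamma}.\tag{9}$$

*Proof:* Condition on $\Upsilon$. For $k=1$, a telescoping product gives $e^{-A_1^\rho(t)}=|\mathcal J_t|/M_1\le1$. On $\{\tau=t\}$ we also have $\mathbb P[\mathcal D|\mathcal F_t]\le1/|\mathcal J_t|$. This proves (8) for $k=1$.

For $k=2$, multiply the probability of a possible stopped path $(j_2,x_1^t,y^t)$ by $e^{-A_2^\rho(t)}$. The result is
$$M_2^{-1}\prod_{i\le t}U_i(x_{1,i})\,q_{U_i}(y_i|x_{1,i}).$$
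The product does not depend on $j_2$, and its sum over stopped paths $(x_1^t,y^t)$ is at most one. On $\mathcal D$, only one $j_2$ contributes for each such path.

For $k=3$, the same operation on $(j_1,j_2,y^t)$ gives $M_3^{-1}\prod_{i\le t}Q(y_i)$, and we conclude in the same way. Finally, (9) follows from Markov's inequality. ∎

In our scheme, encoder 2 occasionally interrupts the data to announce an index from a finite set. Each announcement takes $n_0$ channel uses and is read from the output with maximal error probability $\epsilon_0$. The time index $t$ below counts data symbols only.

A *policy* is specified as follows. The indices announced so far determine the laws $\nu_t$ for the next block of data symbols. They also determine whether that block is followed by an announcement or by termination. Given the past, $(U_t,X_{1,t},X_{2,t},Y_t)$ is drawn according to $\nu_t$. Each index is a function of the data generated so far.

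Let $T$ and $S$ be the numbers of data symbols and of announcements. Assume $T\le T_{\max}$ and $S\le S_{\max}$ for every index sequence. Set $\mathbf A(t)=\sum_{i\le t}\boldsymbol\imath^{\nu_i}$ and $D_k(t)=A_k(t)-\log M_k$, and define the margin
$$\Gamma(T)=\min\Big\{D_1(T),\ D_2(T),\ \min_{1\le t\le T}\big[D_1(t-1)+\min\{0,D_2(t-1)\}+A_3(T)-A_3(t)\big]\Big\}.\tag{10}$$

**Theorem 3.** For every policy and every $\gamma\ge0$, there is an $(\ell,M_1,M_2,\epsilon)$-VLF code with
$$\epsilon\le\mathbb P[\Gamma(T)<\gamma]+(3+2T_{\max}/w)e^{-\gamma}+S_{\max}\epsilon_0,\tag{11}$$
$$\ell\le\mathbb E[T+n_0S]+S_{\max}\epsilon_0(T_{\max}+n_0S_{\max}).\tag{12}$$
If $T$ and $S$ do not depend on the indices, there is an FLF code of length $T+n_0S$ that satisfies (11).

*Proof:* See Appendix B. ∎

*Remark 1.* Condition (1) serves only to let encoder 2 learn $X_1^{t-1}$. The converse remains valid if that sequence is given to encoder 2 directly. All theorems in this paper therefore hold for an arbitrary discrete MAC with feedback and one-sided strictly causal cribbing in the sense of [20].

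### B. Asymptotic analysis

**Theorem 4.** For every nonnegative pair $(R_1,R_2)\notin\mathcal C$ there is a $\beta>0$ with the following property. For all large $n$, every $(n,M_1,M_2,\epsilon)$-FLF code with $\log M_k\ge nR_k$, $k=1,2$, satisfies $\epsilon\ge1-e^{-\beta n}$.

**Theorem 5.** Let $(R_1,R_2)$ be a boundary point with positive rates at which (A) and (B) hold. Let $\nu^*\in\mathcal N^*$, and let $\mathbf G$ be a centered Gaussian vector with covariance $\Sigma(\nu^*)$. Then, for every $\epsilon\in(0,1)$,
$$\mathcal L_{\rm f}(\epsilon)=\Big\{(L_1,L_2):\ \mathbb P\big[\langle\boldsymbol\eta,\mathbf G\rangle\ge\langle\boldsymbol\eta,\mathbf L\rangle\text{ for all }\boldsymbol\eta\in\Lambda\big]\ge1-\epsilon\Big\}.\tag{13}$$
In particular, if $\Lambda=\{\boldsymbol\eta\}$, the region is the half-plane
$$(\eta_1+\eta_3)L_1+(\eta_2+\eta_3)L_2\le\sqrt V\,\Phi^{-1}(\epsilon),\qquad V=\operatorname{Var}\langle\boldsymbol\eta,\boldsymbol\imath^{\nu^*}\rangle.\tag{14}$$

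*Proof:* Theorem 4 and the converse part of Theorem 5 are proved in Appendix C. Achievability is proved in Appendix D. ∎

*Remark 2.* Let $\mathcal T=\{\mathbf h:\langle\boldsymbol\eta,\mathbf h\rangle\le0\text{ for all }\boldsymbol\eta\in\Lambda\}$. A perturbation chosen in advance, as in [7], leads to the probability $\sup_{\mathbf h\in\mathcal T}\mathbb P[\mathbf G+\mathbf h\ge\mathbf L]$. The probability in (13) is $\mathbb P[\mathbf G+\mathbf h\ge\mathbf L\text{ for some }\mathbf h\in\mathcal T]$. Feedback allows the perturbation to be chosen after the fluctuation has been seen.

*Remark 3.* A condition such as (A) is needed even for one user. If optimal inputs have different variances, switching between them changes the second-order term [21].

### C. The binary adder channel

Let $Y=X_1+X_2$ with binary inputs. Define
$$\psi(a)=h\Big(\frac{1-a}2\Big),\qquad\chi(a)=\psi(a)+\frac{1+a}2\log2.$$
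Then $\psi'(a)=-\operatorname{artanh}a$, and $\chi$ is strictly increasing on $[-1,1/3]$. The series $\psi(a)=\log2-\sum_{j\ge1}a^{2j}/(2j(2j-1))$ shows that $\psi$ is a decreasing, strictly concave function of $a^2$.

**Corollary 6.** For each $R_1\in(\frac12\log2,\log2)$ there is a unique $(a_1,a_2)\in(0,1)^2$ with
$$\psi(a_1)=R_1,\qquad\psi(a_1)+\psi(a_2)=\chi(a_1a_2),\qquad a_1a_2<1/3.$$
The pair $(R_1,\psi(a_2))$ lies on the boundary of $\mathcal C$. At this point $\mathcal L_{\rm f}(\epsilon)$ is given by
$$\frac{a_2L_1}{\operatorname{artanh}a_1}+\frac{a_1L_2}{\operatorname{artanh}a_2}+\frac{L_1+L_2}{\chi'(a_1a_2)}\le\sqrt{(1-a_1^2)(1-a_2^2)}\;\Phi^{-1}(\epsilon).\tag{15}$$
At every other boundary point with positive rates, $R_k=\log2$ for one $k\in\{1,2\}$, and $\mathcal L_{\rm f}(\epsilon)=\{L_k\le0\}$.

*Proof:* Let $a_2$ increase from $0$ to $\min\{1,1/(3a_1)\}$. The quantity $\psi(a_1)+\psi(a_2)-\chi(a_1a_2)$ starts positive and decreases strictly. It ends negative. If the endpoint is $a_2=1$, this follows from $\psi(a_1)<\chi(0)$. If $a_1a_2=1/3$, Jensen's inequality gives $\psi(a_1)+\psi(a_2)\le2\psi(3^{-1/2})<\log3=\chi(1/3)$. Thus $(a_1,a_2)$ exists and is unique. The resulting arc joins $(\frac12\log2,\log2)$ to $(\log2,\frac12\log2)$.

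The first-order region was evaluated in [12], [22], but we need the cases of equality. Suppose $\mathbf I(\nu)\ge\mathbf R$. Put $\bar X_k=1-2X_k$ and $B_k=\mathbb E[\bar X_k|U]$ for $k=1,2$. Since $I_k(\nu)=\mathbb E\psi(B_k)$, we have $\mathbb EB_k^2\le a_k^2$, with equality only if $B_k^2$ is constant. The Cauchy–Schwarz inequality now gives
$$R_3\le H(Y)\le\chi(\mathbb E[B_1B_2])\le\chi(a_1a_2)=R_3.$$
All these inequalities are therefore tight. This forces $(B_1,B_2)=\pm(a_1,a_2)$ and $\mathbb P[Y=0]=\mathbb P[Y=2]$, so the two signs are equally likely. Call this law $\nu_{a_1,a_2}$. It is the only optimal law, and it satisfies $\mathbf I=\mathbf R$. Hence the point is on the boundary and (A) holds.

For $\boldsymbol\eta\in\Lambda$, the function $\eta_1\psi(a_1)+\eta_2\psi(a_2)+\eta_3\chi(a_1a_2)$ must be stationary at $(a_1,a_2)$. Thus $\boldsymbol\eta$ is proportional to
$$\Big(\frac{a_2}{\operatorname{artanh}a_1},\ \frac{a_1}{\operatorname{artanh}a_2},\ \frac1{\chi'(a_1a_2)}\Big),$$
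and (B) holds. Up to additive constants, $\imath_k=-\bar X_k\operatorname{artanh}B_k$ for $k=1,2$, and $\imath_3=\chi'(a_1a_2)\bar X_1\bar X_2$. With the displayed weights, their weighted sum is a constant plus $(\bar X_1-B_1)(\bar X_2-B_2)$. Its variance is $(1-a_1^2)(1-a_2^2)$, so (14) gives (15).

Finally, let $R_1=\log2$ and $R_2\le\frac12\log2$. The law $\nu_{0,0}$ forces $\eta_2=0$. For small $a>0$, the law $\nu_{a,1}$ loses $O(a^2)$ in $I_1$ and gains order $a$ in $I_3$, which forces $\eta_3=0$. Under every optimal law $\imath_1=\log2$, so (14) reads $L_1\le0$. The remaining segment is symmetric. ∎

At the symmetric point, $a_1=a_2=a\approx0.5247$. The largest common message size at blocklength $n$ and error probability $\epsilon$ therefore satisfies
$$\log M^*=n\psi(a)+\frac{(1-a^2)\sqrt n\;\Phi^{-1}(\epsilon)}{2a/\operatorname{artanh}a+2/\chi'(a^2)}+o(\sqrt n).$$
In bits, the coefficients of $n$ and of $\sqrt n\,\Phi^{-1}(\epsilon)$ are about $0.7911$ and $0.0316$. The dispersion is positive although the channel is noiseless. It comes from the empirical correlation of the two conditionally independent inputs.

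## IV. Variable-Length Feedback Codes

### A. Nonasymptotic bounds

Theorem 3 already supplies the achievability bound. The converse is of Fano type.

**Theorem 7.** For each $\boldsymbol\eta\in\Lambda$, every $(\ell,M_1,M_2,\epsilon)$-VLF code satisfies
$$(1-\epsilon)\sum_{k=1}^3\eta_k\log M_k\le\ell\langle\boldsymbol\eta,\mathbf R\rangle+\log2.$$

*Proof:* Take $\rho$ from Lemma 1. By (8), $\mathbb E[(1+M_k1_{\mathcal D})e^{-A_k^\rho(\tau)}]\le2$. Jensen's inequality then gives $\mathbb EA_k^\rho(\tau)\ge(1-\epsilon)\log M_k-\log2$. The increments have bounded conditional absolute means, and $\mathbb E\tau\le\ell$. Optional stopping and (7) therefore give $\mathbb E\langle\boldsymbol\eta,\mathbf A^\rho(\tau)\rangle\le\ell\langle\boldsymbol\eta,\mathbf R\rangle$. ∎

### B. Asymptotic analysis

**Theorem 8.** At a boundary point with positive rates and $\Lambda=\{\boldsymbol\eta\}$, we have, for every $\epsilon\in(0,1)$,
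$$\mathcal L_{\rm vf}(\epsilon)=\{(L_1,L_2):\langle\boldsymbol\eta,\mathbf L\rangle\le0\}.$$

*Proof:* The converse follows from Theorem 7. Achievability is proved in Appendix E. ∎

Condition (A) is not needed here. Perturbing the input law removes the fluctuations tangent to $\mathcal K$, and adjusting the length removes the remaining one. The length adjustment has mean zero to leading order.

## V. Conclusion

We proved an exponential strong converse for the Willems class, found its fixed-length second-order region under (A) and (B), and showed that variable-length codes have zero dispersion when the weights are unique. These results cover all positive-rate boundary points of the binary adder channel. We have not determined the fixed-length region when (A) or (B) fails, nor the variable-length region when the weights are not unique.

## Appendix A: Proof of Lemma 1

Write $C=\langle\boldsymbol\eta,\mathbf R\rangle$ and fix $\nu^*\in\mathcal N^*$.

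*Choice of $Q$.* We find a positive $Q$ such that
$$\langle\boldsymbol\eta,\mathbf I(\nu)\rangle+\eta_3D(Q^\nu\|Q)\le C\quad\text{for all }\nu.\tag{16}$$
If $\eta_3=0$, take $Q$ uniform. Otherwise take $Q=Q^{\nu^*}$, and let $\nu_s=(1-s)\nu^*+s\nu$. Then
$$I_3(\nu_s)=(1-s)\big[I_3(\nu^*)+D(Q\|Q^{\nu_s})\big]+s\big[I_3(\nu)+D(Q^\nu\|Q^{\nu_s})\big].$$
Together with the concavity of $I_1$ and $I_2$, this yields
$$C\ge\langle\boldsymbol\eta,\mathbf I(\nu_s)\rangle\ge(1-s)C+s\big[\langle\boldsymbol\eta,\mathbf I(\nu)\rangle+\eta_3D(Q^\nu\|Q^{\nu_s})\big].$$
The last bracket is thus at most $C$, and letting $s\downarrow0$ gives (16). Applying (16) to independent uniform inputs shows that $Q$ is positive.

*Choice of $q$.* If $\eta_2=0$, take $q$ uniform. Then (7) is (16) applied to point masses. Now assume $\eta_2>0$, and put
$$E(x_1,x_2;q)=\eta_2D\big(W(\cdot|x_1,x_2)\|q(\cdot|x_1)\big)+\eta_3D\big(W(\cdot|x_1,x_2)\|Q\big)\ge0.$$
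For fixed $u$, let $P_u$ maximize the left side of (16) over the laws $\nu=\delta_u\times P$. Set $q^{[u]}(y|x_1)=\sum_{x_2}P_u(x_2)W(y|x_1,x_2)$. Mix $P_u$ with a point mass at $x_2$ and repeat the preceding argument, now for $I(X_2;Y|X_1)$. This gives
$$\eta_1H(u)+\sum_{x_1}u(x_1)E(x_1,x_2;q^{[u]})\le C\quad\text{for all }x_2.\tag{17}$$
It remains to obtain continuity and positivity.

If $\eta_1=0$, let $q(\cdot|x_1)=q^{[\delta_{x_1}]}(\cdot|x_1)$ for every $u$. By (17), $E(x_1,x_2;q)\le C$ for all input pairs. This proves both (7) and the required positivity.

If $\eta_1>0$, choose $0<\theta\le1/(2|\mathcal X_1|)$ so small that
$$\eta_1\big(|\mathcal X_1|^{-1}\log(1/\theta)-\log|\mathcal X_1|\big)\ge2C.$$
On the compact set $\{\min_xu(x)\ge\theta\}$, the kernel $q^{[u]}$ is unique, by strict concavity of the conditional output entropy. It is therefore continuous in $u$ there. By (17), it has the required positivity. On this set, put $q_u=q^{[u]}$.

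For any other $u$, let $\bar u=(1-s)u+s/|\mathcal X_1|$, where $s\le1/2$ is chosen so that $\min_x\bar u(x)=\theta$. Put $q_u=q^{[\bar u]}$. The resulting kernel is continuous on $\mathcal U$. Since $u\le\bar u/(1-s)$, (17) gives
$$\sum_{x_1}u(x_1)E(x_1,x_2;q_u)\le\sum_{x_1}\bar u(x_1)E(x_1,x_2;q_u)+2sC.$$
The tangent bound for $H$ at $\bar u$ gives
$$H(u)\le H(\bar u)-\frac s{1-s}\Big(\frac1{|\mathcal X_1|}\sum_x\log\frac1{\bar u(x)}-H(\bar u)\Big)\le H(\bar u)-\frac{2sC}{\eta_1}.$$
These two bounds and (17) at $\bar u$ prove (7).

*Equality.* For $\nu\in\mathcal N^*$, (5) and (7) give
$$C\ge\int\langle\boldsymbol\eta,\mathbf d^\rho\rangle\,d\nu\ge\langle\boldsymbol\eta,\mathbf I(\nu)\rangle\ge C.$$
Hence (7) is tight almost surely, and each divergence in (5) that has a positive weight vanishes. ∎

## Appendix B: Proof of Theorem 3

*Codebook.* A node at time $t$ consists of a list of announced indices and a sequence $x_1^{t-1}$. Independently for each node, draw $U$ from the first marginal of the corresponding $\nu_t$. Given $U$, independently draw one symbol from $U$ for each message of user 1, and one symbol from $\nu_t(\cdot|U)$ for each message of user 2.

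*Encoding and decoding.* Each encoder sends the symbol that the current node assigns to its message. Encoder 2 knows the node by (1), so it can also run the policy. All terminals use the indices read from the channel output. Given these indices, each message pair determines its two input sequences. The decoder selects a pair that maximizes $\prod_{t\le T}W(Y_t|x_{1,t},x_{2,t})$.

*Analysis.* Couple this system to one with error-free announcements. The two differ with probability at most $S_{\max}\epsilon_0$. This accounts for the last terms of (11) and (12).

In the error-free system, the true path $(U^T,X_1^T,X_2^T,Y^T)$ has the law prescribed by the policy. Condition on this path and on the true pair $(j_1,j_2)$. The location of each codebook entry read by the encoders depends only on earlier readings and outputs. Unread entries therefore keep their original laws given $U^T$.

For a false pair $(j_1',j_2')$, let $\Theta$ be its metric divided by that of the true pair. As in the random-coding union bound [19], we bound the conditional error probability by the sum of $\mathbb E\Theta$ over the false pairs. There are three contributions.

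1. If $j_1'=j_1$, averaging over the symbols of $j_2'$ gives $\mathbb E\Theta=e^{-A_2(T)}$.

2. If $j_1'\ne j_1$, its input sequence equals $X_1^T$ with probability $e^{-A_1(T)}$. Given this event, the mean of $\Theta$ is $1$ if $j_2'=j_2$ and $e^{-A_2(T)}$ otherwise.

3. Suppose the sequence of $j_1'$ first differs from $X_1^T$ at time $t$. The earlier symbols contribute $e^{-A_1(t-1)}$, multiplied by $e^{-A_2(t-1)}$ if $j_2'\ne j_2$. Symbol $t$ contributes at most $1/w$. All later nodes are off the true path, so their inputs are fresh draws from the laws $\nu_i$. They contribute $e^{-(A_3(T)-A_3(t))}$.

The total is at most
$$e^{-D_2(T)}+e^{-D_1(T)}\big(1+e^{-D_2(T)}\big)+\frac1w\sum_{t=1}^Te^{-D_1(t-1)}\big(1+e^{-D_2(t-1)}\big)e^{-(A_3(T)-A_3(t))}.$$
On $\{\Gamma(T)\ge\gamma\}$ this is at most $(3+2T/w)e^{-\gamma}$, which proves (11). For a VLF code, let $\Upsilon$ be the codebook. For an FLF code, fix a realization whose error probability does not exceed the average. ∎

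## Appendix C: Proof of Theorem 4 and of Theorem 5 (Converse)

Let $\hat\nu$ be the empirical measure of $(U_t,X_{2,t})$, $t=1,\dots,n$. We first show that correct decoding forces $\hat\nu$ to be nearly optimal.

**Lemma 9.** Let $(R_1,R_2)$ be any nonnegative pair, and let $\mathcal O\subseteq\mathcal N$ be an open set containing $\{\nu:\mathbf I(\nu)\ge\mathbf R\}$. There are $\beta_0,\beta>0$ such that, for large $n$, every FLF code with $\log M_k\ge n(R_k-\beta_0)$, $k=1,2,3$, satisfies
$$\mathbb P[\mathcal D,\ \hat\nu\notin\mathcal O]\le e^{-\beta n}.$$

*Proof:* For each $\nu\notin\mathcal O$, (6) gives a pair $(k,\rho)$ with $\int d_k^\rho\,d\nu<R_k$. This integral is continuous in $\nu$, and $\mathcal N\setminus\mathcal O$ is compact. Hence there are finitely many pairs and a $\beta_0>0$ such that each $\nu\notin\mathcal O$ satisfies $\int d_k^\rho\,d\nu\le R_k-3\beta_0$ for one of them.

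If $\hat\nu\notin\mathcal O$, one of these pairs therefore satisfies
$$A_k^\rho(n)\le\log M_k-n\beta_0\qquad\text{or}\qquad A_k^\rho(n)-n\int d_k^\rho\,d\hat\nu\ge n\beta_0.$$
By (9), the first event occurs together with $\mathcal D$ with probability at most $e^{-n\beta_0}$. The second concerns a martingale whose increments have uniformly bounded conditional exponential moments. Its probability is exponentially small by the Chernoff bound. A union bound finishes the proof. ∎

Theorem 4 is the case $\mathcal O=\emptyset$.

For Theorem 5, consider a sequence of codes achieving $(L_1,L_2)$. The argument below also applies along any subsequence. Let $\boldsymbol\eta^1,\boldsymbol\eta^2$ be the endpoints of $\Lambda$, possibly equal, and let $\rho_1,\rho_2$ be their references from Lemma 1.

Let $\boldsymbol\xi_t\in\mathbb R^2$ have as its $i$th entry the $t$th increment of $\langle\boldsymbol\eta^i,\mathbf A^{\rho_i}\rangle$ minus its conditional mean. By (7) and (9) with $\gamma=\log n$,
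$$n^{-1/2}\sum_{t\le n}\xi_{t,i}\ge\langle\boldsymbol\eta^i,\mathbf L\rangle-o(1),\qquad i=1,2,\tag{18}$$
on $\mathcal D$, except for an event of probability at most $6/n$.

*The conditional covariance.* Given $\mathcal F_{t-1}$, the covariance of $\boldsymbol\xi_t$ is a continuous matrix function $v(U_t,X_{2,t})$, which we call $v_t$. By the equality statement in Lemma 1 and by (A), every $\nu\in\mathcal N^*$ satisfies $\int v\,d\nu=\mathsf V$, where $\mathsf V_{ij}=\langle\boldsymbol\eta^i,\Sigma(\nu^*)\boldsymbol\eta^j\rangle$.

Apply Lemma 9 to the open set on which $\int v\,d\nu$ is within $\zeta$ of $\mathsf V$ in operator norm. Letting $\zeta$ decrease slowly, we obtain $\zeta_n\to0$ such that
$$\mathsf V-\zeta_n\mathsf I\preceq\frac1n\sum_{t\le n}v_t\preceq\mathsf V+\zeta_n\mathsf I\tag{19}$$
on $\mathcal D$, except for an event of probability $o(1)$.

*Normal approximation.* Since (19) may fail outside $\mathcal D$, we stop the martingale and pad it. Let $t^*$ be the largest $t\le n$ with $\sum_{i\le t}v_i\preceq n(\mathsf V+\zeta_n\mathsf I)$. The event $\{t^*\ge t\}$ belongs to $\mathcal F_{t-1}$. Given $\mathcal F_n$, let $\mathbf Z$ be the sum of $n$ i.i.d. centered Gaussian vectors with total covariance $\mathsf V+\zeta_n\mathsf I-n^{-1}\sum_{t\le t^*}v_t$. Then
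$$n^{-1/2}\sum_{t\le t^*}\boldsymbol\xi_t+\mathbf Z\tag{20}$$
is a sum of $2n$ martingale differences. Their conditional covariances add up to $\mathsf V+\zeta_n\mathsf I$, and their fourth moments add up to $O(1/n)$.

A martingale difference array has an asymptotically normal sum if its total conditional variance converges to a constant and its total fourth moment tends to zero [23, Cor. 3.1 and the ensuing remarks]. By the Cramér–Wold device, (20) converges in law to $(\langle\boldsymbol\eta^i,\mathbf G\rangle)_{i=1,2}$.

On the event (19), $t^*=n$ and the covariance of $\mathbf Z$ is at most $2\zeta_n\mathsf I$. Thus (18) and the portmanteau theorem give, for every $\delta>0$,
$$1-\epsilon\le\limsup_n\mathbb P[\mathcal D]\le\mathbb P\big[\langle\boldsymbol\eta^i,\mathbf G\rangle\ge\langle\boldsymbol\eta^i,\mathbf L\rangle-\delta,\ i=1,2\big].$$
Let $\delta\downarrow0$. The inequalities at the endpoints imply those on all of $\Lambda$, and the set in (13) is closed. This proves the converse. ∎

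## Appendix D: Proof of Theorem 5 (Achievability)

The cone $\mathcal T$ of Remark 2 is the polar of the normal cone of $\mathcal K$ at $\mathbf R$. It is therefore the closure of the cone of feasible directions. Since $\mathcal K$ is convex and closed under decreasing coordinates, for every $\mathbf h\in\mathcal T$ and $\delta>0$ we have
$$\mathbf R+s(\mathbf h-\delta\mathbf 1)\in\mathcal K\quad\text{for all sufficiently small }s>0.\tag{21}$$

*Parameters.* Fix $(L_1,L_2)$, $\delta\in(0,1)$, $K\ge1$, and $\alpha\in(0,1/4)$. Put $m=\lfloor\alpha n\rfloor$, $\gamma=3\log n$, and
$$M_k=\big\lfloor\exp\big(nR_k+\sqrt n(L_k-5\delta)\big)\big\rfloor,\qquad k=1,2.$$
By (B), there is a vector $\mathbf z$ orthogonal to $\Lambda$ with $z_1+z_2-z_3=3K+1$ and $\|\mathbf z\|\le cK$.

Since $I_2(\nu^*)\ge R_2>0$, some $x_1$ makes two symbols of user 2 statistically distinguishable. A repetition code therefore conveys an index from a fixed finite set with $n_0=\lceil\log^2n\rceil$ and with $\epsilon_0$ decaying faster than every power of $1/n$.

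*Policy.* We specify targets $\mathbf r_t\in\mathcal K$ and use laws with $\mathbf I(\nu_t)\ge\mathbf r_t$. Define the martingale $\mathbf N(t)=\sum_{i\le t}(\boldsymbol\imath^{\nu_i}-\mathbf I(\nu_i))$. There are three stages.

1. Send $m$ symbols with target $\mathbf R+\sqrt n(\mathbf z-\delta\mathbf 1)/m$.

2. Send $n-2m$ symbols with law $\nu^*$ and target $\mathbf R$. Let $\mathbf g=(\mathbf N(n-m)-\mathbf N(m))/\sqrt n$. If $\|\mathbf g\|\le K$, encoder 2 announces the vector $\hat{\mathbf g}$ obtained by rounding each coordinate up to a multiple of $\delta$. Otherwise it announces $\hat{\mathbf g}=\mathbf 0$.

3. Send $m'=m+\lceil\sigma\sqrt n\rceil$ symbols with target $\mathbf R+\sqrt n(\mathbf h-\mathbf z-\delta\mathbf 1)/m'$. Here $\sigma\in\mathbb R$ and $\mathbf h\in\mathcal T$ are functions of $\hat{\mathbf g}$, specified below.

Only finitely many directions occur, so (21) makes all targets feasible for large $n$. The third stage ends at $T_0=n+\lceil\sigma\sqrt n\rceil$.

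Put $\tilde{\mathbf A}(t)=\sum_{i\le t}\mathbf r_i+\mathbf N(t)$ and $\tilde D_k=\tilde A_k-\log M_k$. The margin (10) is nondecreasing in every increment of $\mathbf A$. We may therefore bound it from below by using $\tilde{\mathbf A}$ in place of $\mathbf A$.

Let $\kappa=\delta\sqrt n/20$, and let $\mathcal E$ be the event on which all of the following hold:

- $\|\mathbf g\|\le K$, and $\|\mathbf N(t)\|\le K\sqrt n$ for $t\le n-m$;
- during each of stages 1 and 3, $\mathbf N$ stays within $\kappa$ of its value at the start of that stage;
- every increment of $\tilde{\mathbf A}$ up to $T_0$ has norm at most $\kappa$.

By (4) and the Burkholder and Doob inequalities,
$$\mathbb P[\mathcal E^c]\le c\big(K^{-4}+\alpha/\delta^2\big)+o(1).\tag{22}$$

**Lemma 10.** For large $n$, if $\mathcal E$ occurs and $\sigma\mathbf R+\mathbf h=\mathbf L-\hat{\mathbf g}$, then $\Gamma(T_0)\ge\gamma$.

*Proof:* The contributions of $\mathbf z$ cancel, so
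$$\tilde{\mathbf A}(T_0)\ge n\mathbf R+\sqrt n(\mathbf L-\hat{\mathbf g}+\mathbf g-2\delta\mathbf 1)-2\kappa\mathbf 1.$$
Since $\hat{\mathbf g}\le\mathbf g+\delta\mathbf 1$, we get $\tilde D_k(T_0)\ge20\kappa$ for $k=1,2,3$.

Next consider $b=\tilde A_1+\tilde A_2-\tilde A_3$. In stage 1 its drift is positive, so $b\ge-3\kappa$. In stage 2,
$$b\ge\sqrt n(3K+1-\delta)-3K\sqrt n\ge0.$$
In stage 3, $b$ is within $3\kappa$ of an affine function that starts at $b(n-m)\ge0$. Hence $b(t)\ge\min\{0,b(T_0)\}-6\kappa$ for all $t\le T_0$. Because $b=\tilde D_1+\tilde D_2-\tilde D_3$, it follows that
$$\begin{aligned}\tilde D_1(t-1)+\tilde D_2(t-1)+\tilde A_3(T_0)-\tilde A_3(t)&\ge b(t-1)+\tilde D_3(T_0)-\kappa\\&\ge\min\{\tilde D_3(T_0),\ \tilde D_1(T_0)+\tilde D_2(T_0)\}-7\kappa\\&\ge13\kappa.\end{aligned}$$

Finally, let $F=\tilde A_3-\tilde A_1$. Its drift is at least $R_2/2$ for large $n$. For $t\ge n-m$ we have $F(T_0)-F(t)\ge-4\kappa$. For smaller $t$, this difference is at least $m'R_2/2-4K\sqrt n-2\kappa\ge0$. Thus
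$$\tilde D_1(t-1)+\tilde A_3(T_0)-\tilde A_3(t)\ge\tilde D_1(T_0)-\kappa+F(T_0)-F(t)\ge15\kappa.$$
Every term in (10) is therefore at least $13\kappa$, which exceeds $\gamma$ for large $n$. ∎

For fixed-length coding, set $\sigma=0$ and stop at $T_0=n$. Take $\mathbf h=\mathbf L-\hat{\mathbf g}$ if this vector lies in $\mathcal T$, and $\mathbf h=\mathbf 0$ otherwise. On $\mathcal E$ we have $\hat{\mathbf g}\ge\mathbf g$, so the first case occurs whenever $\mathbf L-\mathbf g\in\mathcal T$.

By the central limit theorem, $\mathbf g$ converges in law to $\sqrt{1-2\alpha}\,\mathbf G$. Theorem 3, Lemma 10, and (22) give codes of length $n+n_0=n+o(\sqrt n)$ with
$$\liminf_n\mathbb P[\mathcal D]\ge\mathbb P\big[\sqrt{1-2\alpha}\,\langle\boldsymbol\eta,\mathbf G\rangle>\langle\boldsymbol\eta,\mathbf L\rangle\text{ for all }\boldsymbol\eta\in\Lambda\big]-c\big(K^{-4}+\alpha/\delta^2\big).$$
Let $K\to\infty$ and $\alpha\downarrow0$ along a diagonal sequence. The pair $(L_1-5\delta,L_2-5\delta)$ is then achieved with limiting success probability at least $\mathbb P[\langle\boldsymbol\eta,\mathbf G\rangle>\langle\boldsymbol\eta,\mathbf L\rangle\text{ for all }\boldsymbol\eta\in\Lambda]$.

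Now let $(L_1,L_2)$ belong to the right side of (13), and apply this conclusion to $(L_1-\delta,L_2-\delta)$. It shows that $(L_1-6\delta,L_2-6\delta)\in\mathcal L_{\rm f}(\epsilon)$. Letting $\delta\downarrow0$ completes the proof. ∎

## Appendix E: Proof of Theorem 8 (Achievability)

Let $\langle\boldsymbol\eta,\mathbf L\rangle\le0$. Condition (B) holds because $\Lambda$ is a single point. Use the policy of Appendix D with
$$\sigma=\frac{\langle\boldsymbol\eta,\mathbf L-\hat{\mathbf g}\rangle}{\langle\boldsymbol\eta,\mathbf R\rangle},\qquad\mathbf h=\mathbf L-\hat{\mathbf g}-\sigma\mathbf R.$$
Then $\langle\boldsymbol\eta,\mathbf h\rangle=0$, so $\mathbf h\in\mathcal T$. Since $\mathbb E\mathbf g=\mathbf 0$ and $\mathbb E\|\mathbf g\|^2\le c$, we have $\|\mathbb E\hat{\mathbf g}\|\le\delta+c/K$. Therefore
$$\mathbb ET_0\le n+c(\delta+1/K)\sqrt n+1.\tag{23}$$

At time $T_0$, encoder 2 announces whether $\Gamma\ge\gamma$. If so, transmission ends. If not, another $\lceil\sqrt n\rceil$ symbols are sent with law $\nu^*$ and target $\mathbf R$, and the test is repeated. Transmission is cut off at $T_{\max}=2n$. By Lemma 10, $T=T_0$ on $\mathcal E$.

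For the analysis, continue the process with law $\nu^*$ up to time $2n$. Let $N^*=\max_{t\le2n}\|\mathbf N(t)\|$, so that $\mathbb E(N^*)^2\le cn$ by Doob's inequality. The targets satisfy $\|\sum_{i\le t}\mathbf r_i-t\mathbf R\|\le cK\sqrt n$. Substituting this in (10) gives
$$\Gamma(t)\ge(t-1-n)\min\{R_1,R_2\}-cK\sqrt n-4N^*,\qquad n<t\le2n.$$

This bound has two consequences. First, $\Gamma(T)<\gamma$ requires $N^*\ge n/c$, which has probability $O(1/n)$. Second, $T-T_0\le c(K\sqrt n+N^*)$ always. By the Cauchy–Schwarz inequality and (22),
$$\mathbb E[T-T_0]\le cK\sqrt n\,\big(K^{-2}+\sqrt\alpha/\delta+o(1)\big).\tag{24}$$
The number of announcements is at most $3+(T-T_0)/\sqrt n$.

Choose first $K$ large and then $\alpha$ small. By (23), (24), and Theorem 3, we obtain codes with error probability $\epsilon_n=O(1/n)$ and expected length at most $n+c\delta\sqrt n$.

As in [14], use the common randomness to stop at time zero with probability $\epsilon-\epsilon_n$. The error probability is then at most $\epsilon$, and the expected length is at most $(1-\epsilon)(n+c\delta\sqrt n)$ for large $n$. Given $\ell$, take the largest $n$ for which this bound does not exceed $\ell$. Then
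$$\log M_k\ge\frac{\ell R_k}{1-\epsilon}+\sqrt{\frac\ell{1-\epsilon}}\,(L_k-c\delta)-o(\sqrt\ell),\qquad k=1,2.$$
The half-plane $\langle\boldsymbol\eta,\mathbf L\rangle\le0$ is invariant under positive scaling, and $\delta$ is arbitrary. The theorem follows. ∎
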